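# Regular neighborhoods of constant mean curvature hypersurfaces without properness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meeks and Tinaglia proved that a constant mean curvature hypersurface of bounded curvature has a one-sided regular neighborhood of fixed size, provided that it is proper and bounds a mean convex domain. We show that these two hypotheses hold automatically, in every dimension, under an inequality between the mean curvature, the ambient curvature and the volume entropy. The inequality holds for every $H>0$ if $\mathrm{Ric}\ge0$, and for large $H$ in every manifold of bounded curvature. We also find the optimal width of the neighborhood. In particular, every complete embedded hypersurface of $\mathbb R^{n+1}$ with nonzero constant mean curvature and bounded curvature is proper.

## 1. Introduction

Throughout, $N$ is a complete connected Riemannian manifold of dimension $n+1\ge3$ with
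$$-\kappa^2\le \sec\le K,\qquad \mathrm{Ric}\ge-n\lambda\qquad(\kappa,K\ge0,\ \lambda\in\mathbb R).$$
One may always take $\lambda=\kappa^2$. No bound on the injectivity radius is assumed. Let $r$ be the distance from a point $o$. The volume entropy is
$$\mathfrak h=\limsup_{R\to\infty}R^{-1}\log\mathrm{Vol}\,B_R(o)\in[0,n\kappa].$$

An *$H$-hypersurface* is an injectively immersed hypersurface $M$ without boundary, with a unit normal $\nu$ and mean curvature vector $nH\nu$, where $H\ge0$ is constant. It need not be connected or proper. It is *complete* if each component is complete. Its second fundamental form is $A$.

Put $\gamma_x(t)=\exp(t\nu(x))$, and define the *width*
$$w(M)=\sup\{\tau\ge0:\ \operatorname{dist}(\gamma_x(t),M)=t\text{ for all }x\in M,\ t\in[0,\tau]\}.$$
The normal exponential map embeds $M\times(0,w(M))$, and its image is a one-sided regular neighborhood. Let $\operatorname{foc}(M)$ be the infimum of the first positive focal times of the geodesics $\gamma_x$. Then $w(M)\le\operatorname{foc}(M)$.

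A hypersurface is *strongly Alexandrov embedded* if it is the boundary of a proper codimension-zero immersion $W\to N$ that is injective on the interior, with $\nu$ pointing into $W$.

### Previous results

Meeks and Rosenberg [MR] proved that complete $H$-surfaces of bounded curvature in $\mathbb R^3$ have positive width. Meeks and Tinaglia [MT, Theorem 3.5] proved in all dimensions that a strongly Alexandrov embedded hypersurface with constant $H>0$ and $|A|\le A_0$ has width at least an unspecified constant, depending on $A_0$, $H$ and the ambient curvature bound. They deduced local area bounds. Ilias, Nelli and Soret [INS, Theorem 3.1] allowed variable mean curvature bounded away from zero, still assuming properness. For compact boundaries with positive mean curvature and $\mathrm{Ric}\ge0$, Howard [Ho] proved $w=\operatorname{foc}$.

Properness under curvature bounds has been obtained by using the stability of limit leaves [MPR] and then ruling out stable hypersurfaces; see [MT, §2] and [TZ]. The second step is available in ambient dimension at most five [Ch, ENR], in certain six-manifolds [CHL, Mi], and in space forms of dimension at most seven [Wa]. Niu [Ni] rules out noncompact finite-index $H$-hypersurfaces with $H>0$ in every $\mathbb R^{n+1}$. He assumes properness, so his theorem does not apply to general limit leaves. Foliations of all of $\mathbb R^{n+1}$ are treated in [SS]. To my knowledge, properness under a curvature bound was open in $\mathbb R^{n+1}$ and $\mathbb S^{n+1}$ for $n+1\ge8$.

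### New results

**Theorem A.** *Suppose that*
$$H^2-\lambda>\mathfrak h\,(H+\kappa).\tag{1}$$
*Let $M\subset N$ be a complete $H$-hypersurface with bounded second fundamental form. Then $M$ is properly embedded, it is the boundary of a closed domain into which $\nu$ points, and*
$$w(M)=\operatorname{foc}(M).$$

Condition (1) holds, in every dimension, in each of these cases:

- $\mathrm{Ric}\ge0$ and $H>0$;
- $N$ has subexponential volume growth (for instance finite volume) and $H^2>\lambda$;
- $N$ is arbitrary and $H>(n+1)\kappa$, taking $\lambda=\kappa^2$.

Without (1), we obtain the optimal form of the Meeks–Tinaglia theorem.

**Theorem B.** *Let $M$ be strongly Alexandrov embedded in $N$, with bounded second fundamental form and possibly variable mean curvature at least $H$. Assume $H>0$, or $H=0>\lambda$. Then $w(M)\ge\min\{\operatorname{foc}(M),\tau_*\}$, where*
$$\tau_*=\begin{cases}\lambda^{-1/2}\operatorname{artanh}(H/\sqrt\lambda),&H^2<\lambda,\\ \infty,&H^2\ge\lambda.\end{cases}$$

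The main step is a properness theorem that allows exponential growth of the curvature.

**Theorem C.** *Suppose that $\beta>\mathfrak h$ and $H^2-\lambda>\beta(H+\kappa)$. Let $M$ be a complete $H$-hypersurface with $|A|\le\Lambda e^{\beta r}$, where $\Lambda\ge1$. Then $M$ is properly embedded, and*
$$\operatorname{dist}(\gamma_x(t),M)=t\qquad\text{for }0\le t\le c\,\Lambda^{-1}e^{-\beta r(x)}.$$
*Here $c>0$ depends only on $n,\kappa,K,\lambda,H,\beta$.*

**Corollary D.** *The following hold for every $n\ge2$.*

1. *Let $M\subset\mathbb R^{n+1}$ be a complete $H$-hypersurface with $H>0$ and principal curvatures at most $k$. Then $M$ is proper and bounds a domain containing the ball of radius $1/k$ tangent at any point of $M$. Moreover, for every ball $B_R$,*
$$\operatorname{Area}(M\cap B_R)\le(n+1)\,k\,\mathrm{Vol}\,B_{R+1/k}.$$
2. *If $N$ is closed and $\mathrm{Ric}>-nH^2$, then every complete $H$-hypersurface of bounded curvature is compact. This includes two-sided minimal hypersurfaces in positive Ricci curvature.*
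3. *A connected complete $H$-hypersurface of finite Morse index in $\mathbb R^{n+1}$, with $|A|\le\Lambda e^{\beta r}$ for some $0<\beta<H$, is a round sphere.*

Section 7 shows that $\tau_*$ is optimal, that (1) is optimal when $\mathfrak h=0$, and that the entropy term cannot be dropped. I do not claim that the constant $n+1$ is optimal. In the low dimensions where it applies, the stability method needs only locally bounded curvature and gives better thresholds in hyperbolic space. Theorem C does not settle the locally bounded case in high dimensions.

**Method.** We do not use the stability inequality. The distance $d$ from one sheet of $\overline M$ to the next is, where small, essentially a strict supersolution. It is also integrable against a weight, because the gaps between sheets are disjoint. These two facts exclude thin gaps. A second integration shows that $\overline M$ has zero volume, and then sheets cannot accumulate.

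Several ingredients have precedents. A similar packing estimate is used for proper hypersurfaces in [Ni]. The first integration is modeled on the $L^1$ Liouville theorem for superharmonic functions [Gr]. The second is in the spirit of harmonic measures [Ga] and uses the Lipschitz structure given by the Harnack inequality, as in [So]. Sections 5 and 6 are noncompact versions of arguments of Howard [Ho] and Kasue [Ka].

## 2. Preliminaries

We write $\bar\nabla,\bar\Delta$ for ambient operators and $\nabla,\Delta$ for those of a hypersurface. On a hypersurface with mean curvature vector $nH\nu$,
$$\Delta f=\bar\Delta f-\bar\nabla^2f(\nu,\nu)+nH\langle\bar\nabla f,\nu\rangle.\tag{2}$$

Let $f$ be arclength along the normal geodesics leaving one side of a hypersurface. Before focal points, $f$ is locally a smooth function on $N$. Its Hessian $S$ annihilates $\bar\nabla f$ and satisfies the Riccati equation $S'+S^2+R(\cdot,\bar\nabla f)\bar\nabla f=0$. Hence $m=-\bar\Delta f/n$ satisfies
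$$m'\ge m^2-\lambda,\tag{3}$$
and $m(0)$ is the mean curvature with respect to the initial direction.

Suppose that the principal curvatures of $M$ are at most $k$. Put
$$j(t)=\cos(\sqrt K\,t)-k\,\frac{\sin(\sqrt K\,t)}{\sqrt K},$$
read as $1-kt$ if $K=0$, and let $\tau_0$ be its first positive zero. Riccati comparison gives $\operatorname{foc}(M)\ge\tau_0$. It also bounds the Jacobian of the normal exponential map below by $j^n$ on $[0,\tau_0)$. Therefore
$$\operatorname{Area}(M\cap B_R(p))\int_0^\tau j^n\,dt\le\mathrm{Vol}\,B_{R+\tau}(p)\qquad\text{for }\tau\le\min\{w(M),\tau_0\}.\tag{4}$$
So Theorems A and B also give explicit area bounds.

For each $\epsilon\in(0,1)$ there is a smooth function $\psi$ on $N$ with
$$r\le\psi\le r+C(\epsilon),\qquad|\bar\nabla\psi|\le1+\epsilon,\qquad\bar\nabla^2\psi\le(\kappa+\epsilon)g.\tag{5}$$
Indeed, $1+(r^2+4\epsilon^{-2})^{1/2}$ is $1$-Lipschitz. By Hessian comparison, its Hessian is at most $(\kappa+\epsilon/2)g$ in the support sense. Greene–Wu smoothing [GW] then gives (5).

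## 3. The closure of $M$ and the gap function

In Sections 3 and 4 we assume the hypotheses of Theorem C. Unless stated otherwise, constants depend only on the *data* $n,\kappa,K,\lambda,H,\beta$.

Set $V=n(H^2-\lambda)$. Fix $\epsilon$ in (5) so small that
$$2\mu:=V-n\beta\big(\kappa+\epsilon+(1+\epsilon)H\big)>0,$$
and put $a=\Lambda^{-1}e^{-\beta\psi}$. Then
$$a\le1,\qquad|A|\le1/a,\qquad|\bar\nabla\log a|\le2\beta,\qquad\int_Na<\infty.$$
The last property follows from $\beta>\mathfrak h$.

Let $\pi:UN\to N$ be the unit tangent bundle. Let $\mathcal L\subset UN$ be the closure of $\nu(M)$ if $H>0$, and the closure of $\nu(M)\cup-\nu(M)$ if $H=0$. We first record the standard lamination structure of $\mathcal L$ (compare [MT, §2]) at the scale $a$. In charts, $B_\rho\subset\mathbb R^{n+1}$ and $D_\rho\subset\mathbb R^n$ denote balls centered at the origin.

**Lemma 1.** *Given $\epsilon_0>0$, there is $\theta\in(0,\epsilon_0)$, depending only on $\epsilon_0$ and the data, with the following property. Let $x\in\mathcal L$ and $\ell=\theta a(\pi x)$. There is a local diffeomorphism $\varphi:B_{10}\to N$ such that, after pulling back $M$ and $\mathcal L$ and using the metric $\tilde g=\ell^{-2}\varphi^*g$:*

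1. *$\tilde g$ is $\epsilon_0$-close in $C^1$ to the Euclidean metric, $|\sec_{\tilde g}|\le\epsilon_0$, and $x$ corresponds to $e_{n+1}$ at the origin.*
2. *Every vector of $\mathcal L$ based in $\overline B_2$ is the oriented normal of a plaque. A plaque is an oriented graph of a function $v:D_4\to\mathbb R$ which meets $\overline B_2$, satisfies $|Dv|+|D^2v|\le\epsilon_0$, and is a smooth limit of graphs in $M$ oriented by $\nu$ (by $\pm\nu$ if $H=0$). Its normals lie in $\mathcal L$ and its mean curvature is $\ell H$.*
3. *Any two plaques are ordered, meaning $v_1\le v_2$ or $v_2\le v_1$. The family of plaques is compact in $C^\infty_{\rm loc}$.*

*Proof.* Pull back $g$ by $\exp_{\pi x}$ to a ball whose radius is determined by the curvature bounds. Near the center, this metric has harmonic coordinates of uniform size with uniform $C^{1,\alpha}$ bounds [JK]. Normalize these coordinates linearly and rescale by $\ell^{-1}$.

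Fix a large $L$. As $\theta\to0$, the rescaled metric tends to the Euclidean metric in $C^1(B_L)$, and the Euclidean second fundamental form of the lifted $M$ tends to zero on $B_L$. Both limits are uniform in $x$ and $M$. By completeness, each point of the lifted $M$ in $B_3$ is then the center of an almost flat disc of radius $L/2$ in it.

One such disc passes arbitrarily close to the origin and is almost horizontal. If $L$ is large compared with $1/\epsilon_0$, a disc of slope at least $\epsilon_0/2$ would cross it, contradicting injectivity. So for small $\theta$ all these discs contain graphs over $D_5$ with $|Dv|+|D^2v|\le\epsilon_0$. By injectivity, any two of these graphs are equal or disjoint. Interior elliptic estimates allow us to pass to smooth limits, which proves 2 and 3. ∎

Fix $\epsilon_0$ small in terms of the data. Geodesics leaving a plaque $Q$ perpendicularly stay almost vertical. By the Jacobi equation, the normal exponential map of $Q$ on $D_4\times(-4,4)$ is $C^1$-close to that of a horizontal Euclidean disc. So each point of $B_1$ lies on exactly one of these geodesics, which realizes its $\tilde g$-distance $f_Q$ to $Q$. The function $f_Q$ is smooth on $B_1\setminus Q$.

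Call a plaque *upward* if its normal points up. With respect to the upward normal, an upward plaque has mean curvature $\ell H$, and every plaque has mean curvature $\pm\ell H\le\ell H$. The strong maximum principle therefore gives:
$$\text{if }P\text{ is upward and }Q\ge P,\text{ then }Q=P\text{ as sets, or }Q>P\text{ everywhere.}\tag{6}$$

**Flow boxes.** Choose $\sigma\in(0,1/8)$ so that $\varphi$ is injective on $B_{4\sigma}$. This number may depend on $x$. Let $T$ be the compact set of heights $s\in[-\sigma,\sigma]$ at which an upward plaque meets the vertical axis. By (6) that plaque is unique; call it $P_s=\operatorname{graph}v_s$. The normals of the $P_s$ over $D_\sigma$ form a neighborhood of $x$ in $\mathcal L$ homeomorphic to $D_\sigma\times T$. We call it a *flow box*.

The map $\pi$ is injective on a flow box. It is at most two-to-one on $\mathcal L$, since plaques that meet are tangent.

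Let $\Sigma$ denote $\mathcal L$ with its leaf topology, in which open pieces of plaques form a basis. It is an $n$-manifold, possibly with uncountably many components. It is immersed by $\pi$, its normal at $x$ is $x$ itself, its mean curvature is $H$, and $|A|\le1/a$ on it. We regard functions on $N$ as functions on $\Sigma$ through $\pi$.

**The gap function.** For $x\in\Sigma$, let $d(x)\in[0,\infty]$ be the infimum of the lengths $t>0$ of the unit speed geodesics $\gamma:[0,t]\to N$ such that
$$\gamma'(0)\in\mathcal L\cup-\mathcal L,\qquad\gamma(t)=\pi x,\qquad\langle\gamma'(t),x\rangle<0.\tag{7}$$
Put $\Sigma_+=\{d>0\}$.

**Lemma 2.**

(a) *$\Sigma_+$ is open and closed in $\Sigma$, and $\min\{d,\delta a\}$ is continuous on $\Sigma$ for $0<\delta<\theta$.*

(b) *Near each point where $0<d<\theta a$, the function $d$ is smooth and*
$$\Delta d\le-Vd+Cd^2+Ca^{-1}|\nabla d|^2.\tag{8}$$

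(c) *$\operatorname{dist}(\exp(tx),M)=t$ whenever $0<t<\frac12\min\{d(x),\theta a(x)\}$.*

(d) *In a flow box, if $s\in T\cap(-\sigma,\sigma)$ is isolated from the right in $T$, then $d>0$ on $P_s$.*

*Proof.* Work in a chart from Lemma 1, and let $P$ be an upward plaque. We claim that on $P\cap B_{1/2}$,
$$\min\{d/\ell,1\}=\min\Big\{\inf_{Q>P}f_Q,\ 1\Big\}.\tag{9}$$
A geodesic as in (7) of length less than $\ell$ lifts to a segment that leaves a plaque $Q$ perpendicularly. The lift is almost vertical and travels downward, so it starts strictly above $P$. By ordering and (6), $Q>P$. The $\tilde g$-length of the lift is $f_Q$. Conversely, if $Q>P$, the shortest segment from $Q$ to a point of $P\cap B_{1/2}$ satisfies (7). This proves (9).

If no plaque lies strictly above $P$, then $d\ge\ell$ on $P\cap B_{1/2}$. Otherwise the infimum $Q_*$ of such plaques is a plaque, by ordering and compactness. By (6) there are two cases:

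- $Q_*=P$ as sets. Then $d=0$ on $P\cap B_{1/2}$.
- $Q_*>P$. Then the infimum in (9) is the smooth positive function $f_{Q_*}$, since a segment from $P$ to a higher plaque crosses $Q_*$.

This proves (a) and the smoothness in (b).

To prove (8), center the chart at the point in question. Let $f=\ell f_{Q_*}$ and compute in the original metric. The segment from $Q_*$ has length less than $\theta a$, so the Riccati equation gives $|\bar\nabla^2f|\le C/a$. In (3) we have $m(0)=\pm H\ge-H$. Comparison with the solution of $m_0'=m_0^2-\lambda$, $m_0(0)=-H$, gives
$$\bar\Delta f\le nH-Vf+Cf^2.$$
The component of the normal $\nu$ orthogonal to $\bar\nabla f$ has length $|\nabla d|$. Hence
$$|\bar\nabla^2f(\nu,\nu)|\le Ca^{-1}|\nabla d|^2,\qquad\langle\bar\nabla f,\nu\rangle=-\sqrt{1-|\nabla d|^2}\le-1+|\nabla d|^2.$$
Substituting in (2) and using $a\le1$ proves (8).

For (c), center the chart at $x$, let $P$ be the plaque of $x$, and let $z$ be the lift of $\exp(tx)$ along the normal geodesic. The open $\tilde g$-ball of radius $t/\ell$ about $z$ lies strictly above $P$. If $\operatorname{dist}(\exp(tx),M)<t$, lifting a short path shows that this ball meets a plaque $Q$. Then $Q>P$ and $\ell f_Q(0)<2t$. So $d(x)<2t$, a contradiction. The inequality $\operatorname{dist}(\exp(tx),M)\le t$ holds because $\pi x\in\overline M$.

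For (d), suppose that $d$ vanishes on $P_s$. Then $P_s$ is a smooth limit of plaques $Q_i>P_s$. If $H=0$, we may orient them upward. If $H>0$, they are upward for large $i$, since otherwise $P_s$ would have mean curvature $\ell H$ for both orientations. Their heights on the axis are then points of $T$ converging to $s$ from the right. ∎

## 4. Proof of Theorem C

Let $\eta=\delta a$, where $\delta\in(0,\theta)$ will be fixed in terms of the data. By (2) and (5), $\Delta\psi\le n(\kappa+\epsilon+(1+\epsilon)H)$ on $\Sigma$. Therefore
$$\Delta\eta=\eta\,(\beta^2|\nabla\psi|^2-\beta\Delta\psi)\ge-(V-2\mu)\eta.\tag{10}$$

Write $\Delta_\eta u=\operatorname{div}(\eta^2\nabla u)$. Let $\chi$ be a smooth nonincreasing function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R\ge1$ put $\chi_R=\chi(\psi/R)$. Since $\chi'\le0$ and $\Delta\psi\le C$,
$$\Delta_\eta\chi_R=\eta^2\Big[\frac{\chi'}R\big(\Delta\psi-2\beta|\nabla\psi|^2\big)+\frac{\chi''}{R^2}|\nabla\psi|^2\Big]\ge-\frac CR\,\eta^2.\tag{11}$$

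The support of $\chi_R$ is compact in $\mathcal L$, but need not be compact in $\Sigma$. To integrate by parts, cover it by the interiors of finitely many flow boxes. A partition of unity on $UN$ gives a finite decomposition
$$\chi_R=\sum_\alpha\zeta_\alpha\quad\text{on }\mathcal L,\tag{12}$$
where each $\zeta_\alpha$ is smooth on $UN$ and $\zeta_\alpha|_{\mathcal L}$ has compact support in one flow box. On the plaques of that box, $\zeta_\alpha$ has compact support and uniformly bounded derivatives.

### Step 1. There are no thin gaps

We show that
$$d\ge\eta\quad\text{on }\Sigma_+.\tag{13}$$

Consider the map $(x,t)\mapsto\exp(tx)$ for $x\in\Sigma_+$ and $0<t<\frac12\min\{d,\eta\}(x)$. By Lemma 2(c), each of these segments minimizes the distance to $\overline M$ and continues to do so slightly beyond time $t$. It is therefore the only minimizing segment to its endpoint, so the map is injective.

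For small $\delta$, its Jacobian is at least $1/2$, and $\eta$ changes by at most a factor $2$ along each segment. Thus
$$\int_{\Sigma_+}\eta\min\{d,\eta\}\le8\int_N\eta<\infty.\tag{14}$$
Distinct components of $\Sigma_+$ have disjoint nonempty open images under this map. So there are only countably many, and the integral has its usual meaning.

Let $u=d/\eta$. On $\{0<u<1\}$, inequalities (8) and (10) give
$$\Delta_\eta u=\eta\Delta d-d\Delta\eta\le-2\mu\,\eta d+C\eta d^2+C\delta|\nabla d|^2.$$
On this set $d<\eta\le\delta$, and
$$|\nabla d|^2\le2\eta^2|\nabla u|^2+8\beta^2d^2\le2\eta^2|\nabla u|^2+8\beta^2\eta d.$$
We now fix $\delta$ so small that
$$\Delta_\eta u\le-\mu\,\eta d+\eta^2|\nabla u|^2\qquad\text{on }\{0<u<1\}.$$

Define $G=\frac13\big(1-(1-u)_+^3\big)$ on $\Sigma_+$. By Lemma 2(a) and (b), $G$ is $C^2$. Also $0\le G\le\min\{u,1\}$, so (14) gives $\int_{\Sigma_+}G\eta^2<\infty$. Where $u<1$,
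$$\Delta_\eta G=(1-u)^2\Delta_\eta u-2(1-u)\eta^2|\nabla u|^2\le-\mu\,\eta d\,(1-u)^2<0.\tag{15}$$
Where $u\ge1$, we have $\Delta_\eta G=0$.

On each plaque of the $\alpha$-th box that lies in $\Sigma_+$, we have $\int\zeta_\alpha\Delta_\eta G=\int G\,\Delta_\eta\zeta_\alpha$. Sum over these plaques and over $\alpha$. The sum on the left has terms of one sign. The sum on the right converges absolutely, because $G\eta^2$ is integrable and $\eta^{-2}\Delta_\eta\zeta_\alpha$ is bounded. By (11) and (12),
$$\int_{\Sigma_+}\chi_R\,(-\Delta_\eta G)=-\int_{\Sigma_+}G\,\Delta_\eta\chi_R\le\frac CR\int_{\Sigma_+}G\eta^2.$$
Letting $R\to\infty$ gives $\Delta_\eta G\equiv0$. By (15), the set $\{0<u<1\}$ is empty. This proves (13).

### Step 2. Every transversal set $T$ has measure zero

For a Borel subset $E$ of a flow box, set $\omega(E)=\mathrm{Vol}_N(\pi E)$. These measures agree on overlaps, so they define a Radon measure $\omega$ on $\mathcal L$. Since $\pi$ is at most two-to-one, $\int\eta\,d\omega\le2\int_N\eta<\infty$.

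Fix a flow box. For $s>s'$ in $T$, the difference $v_s-v_{s'}$ is positive and equals $s-s'$ at the origin. It solves a homogeneous linear elliptic equation whose ellipticity and coefficients are controlled uniformly in $s,s'$. The Harnack inequality and Schauder estimates give, on $D_\sigma$,
$$v_s-v_{s'}\ge C_1^{-1}(s-s'),\qquad\|v_s-v_{s'}\|_{C^3}\le C_1(s-s'),$$
where $C_1$ depends on the box. In particular, $(\xi,s)\mapsto(\xi,v_s(\xi))$ is bi-Lipschitz on $D_\sigma\times T$.

For almost every $s\in T$, the derivative of $v_s(\xi)$ along $T$ exists for all $\xi$ in a countable dense set. By the $C^3$ bound, the difference quotients then converge in $C^2$ to a positive function $\dot v_s$, which solves the linearized mean curvature equation. Its normal component $J_s=\dot v_s\langle\partial_{n+1},\nu\rangle$ is thus a positive Jacobi field on $P_s$:
$$\Delta J_s+qJ_s=0,\qquad q=|A|^2+\mathrm{Ric}(\nu,\nu)\ge V.$$
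By the area formula, $d\omega=J_s\,dA_{P_s}\,ds$ in the box.

Integrating by parts on each plaque gives $\int(\Delta+q)(\zeta_\alpha\eta)\,d\omega=0$. Now sum over $\alpha$ and use (10) and (11):
$$0=\int\Big[\chi_R(\Delta\eta+q\eta)+\eta^{-1}\Delta_\eta\chi_R\Big]d\omega\ge2\mu\int\chi_R\,\eta\,d\omega-\frac CR\int\eta\,d\omega.$$
Letting $R\to\infty$ gives $\omega=0$. Since $J_s>0$, each $T$ has Lebesgue measure zero.

### Step 3. Conclusion

Take a flow box centered at any $x\in\mathcal L$, so that $0\in T$. Suppose that $0$ is an accumulation point of $T$. By Step 2, the closed set $T$ has empty interior. Hence there are $s<s'$ in $T$, arbitrarily close to $0$, with $(s,s')\cap T=\emptyset$.

At the point of $P_s$ on the axis, Lemma 2(d) and (9) give
$$0<d\le2\ell(s'-s).$$
Since $\eta$ is bounded below on the box, this contradicts (13). So $0$ is isolated in $T$. Lemma 2(d) and (13) now give $d(x)\ge\eta(x)$.

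As $x$ was arbitrary, $\mathcal L$ is a closed embedded submanifold of $UN$, and its topology is that of $\Sigma$. The map $\nu:M\to\Sigma$ is an injective local isometry. By completeness, it maps each component of $M$ onto a component of $\Sigma$. So it is a homeomorphism onto a closed subset of $UN$. Since $\pi$ is proper, $M$ is properly embedded.

Finally, Lemma 2(c) gives $\operatorname{dist}(\gamma_x(t),M)=t$ for $0\le t\le\eta(x)/2$. Since $\psi\le r+C$, this is the stated estimate. ∎

## 5. Proof of Theorem B

Give $W$ the pulled-back metric, which is complete. Let $\rho$ be the distance to $M=\partial W$ in $W$, and pull back a function $\psi$ satisfying (5). It is proper on $W$.

Injectivity on the interior implies that the images of $\operatorname{int}W$ and $M$ are disjoint. Lifting geodesics then shows that $\rho$ agrees with the ambient distance to $M$. So it suffices to bound $w_0=\inf_Mc$ from below, where $c(x)>0$ is the cut time of $\gamma_x$ in $W$. We use the standard fact that a nonfocal cut point is reached by at least two shortest segments from $M$.

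Suppose that $w_0<t_0<\min\{\operatorname{foc}(M),\tau_*\}$. Let $Z$ be the set of points with $\rho\le t_0$ that are reached by at least two shortest segments. It is nonempty and $\inf_Z\rho=w_0$. It is also closed and disjoint from $M$. Indeed, the normal exponential map is locally injective at times in $[0,t_0]$, so two distinct foot points cannot merge in a limit.

The Hessians $S$ of Section 2 are uniformly bounded for $0\le t\le t_0$. The upper bound follows from Riccati comparison and the bounds on $A$ and $\sec$. For the lower bound, fix $t_1\in(t_0,\operatorname{foc}(M))$. A sufficiently negative eigenvalue at a time $t\le t_0$ would force a focal point before time $t_1$.

For small $\varepsilon>0$, let $z$ minimize $\rho+\varepsilon\psi$ on $Z$. Then $\rho(z)\to w_0$ as $\varepsilon\to0$. Two shortest segments to $z$ give smooth local arclength functions $f_1,f_2$ with
$$f_1(z)=f_2(z)=\rho(z),\qquad\bar\nabla f_1(z)\ne\bar\nabla f_2(z).$$
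Thus $Y=\{f_1=f_2\}$ is a smooth hypersurface near $z$.

Let $z'\in Y$ be close to $z$. It is reached by two distinct normal geodesics of length $f_1(z')<t_0$. So the first of them has a cut point $z''\in Z$ at or before $z'$. Since $\varepsilon|\bar\nabla\psi|\le1$,
$$(\rho+\varepsilon\psi)(z)\le(\rho+\varepsilon\psi)(z'')\le(f_1+\varepsilon\psi)(z').$$
Hence the restriction of $\Phi=\frac12(f_1+f_2)+\varepsilon\psi$ to $Y$ has a local minimum at $z$.

Choose $b$ so that $\Phi+b(f_1-f_2)$ is critical at $z$. The Hessian of this function is nonnegative on $T_zY$. Since $\bar\nabla f_1+\bar\nabla f_2$ is orthogonal to $\bar\nabla f_1-\bar\nabla f_2$, the critical point equation gives
$$|\bar\nabla f_1+\bar\nabla f_2|=O(\varepsilon),\qquad b=O(\varepsilon).$$
The unit normal of $Y$ therefore equals $\pm\bar\nabla f_i+O(\varepsilon)$ for $i=1,2$.

Take the trace of the Hessian over $T_zY$. Using the bound on $S$, the identity $\bar\nabla^2f_i(\bar\nabla f_i,\cdot)=0$, and (3), we get
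$$0\le\tfrac12(\bar\Delta f_1+\bar\Delta f_2)+O(\varepsilon)\le-n\,m_1(\rho(z))+O(\varepsilon).$$
Here $m_1'=m_1^2-\lambda$ and $m_1(0)=H$. This solution is finite on $[0,t_0]$ because $t_0<\operatorname{foc}(M)$. Letting $\varepsilon\to0$ gives $m_1(w_0)\le0$.

If $H>0$, then $m_1>0$ before time $\tau_*$, a contradiction. If $H=0>\lambda$, then $N$ is compact, and so is $W$. Hence $w_0>0$ and again $m_1(w_0)>0$, a contradiction. ∎

## 6. Proofs of Theorem A and Corollary D

*Proof of Theorem A.* By (1), we can choose $\beta>\mathfrak h$ with $H^2-\lambda>\beta(H+\kappa)$. Theorem C applies with $\Lambda=\max\{1,\sup|A|\}$ and any base point $o$. So $M$ is proper. Taking $o=x$ for each $x\in M$ gives $w(M)\ge c/\Lambda>0$.

Cut $N$ along $M$. The result is a complete manifold with boundary $M_+\sqcup M_-$. The inward normal is $\pm\nu$ on $M_\pm$, and the corresponding mean curvature is $\pm H$. We claim that no component $\Omega$ meets both $M_+$ and $M_-$.

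Suppose that one does. Let $f_\pm$ be the distance in $\Omega$ to $M_\pm$, and let $d_0$ be the distance in $\Omega$ between $M_+$ and $M_-$. A shortest path from $M_+$ to a point follows a normal geodesic until it next meets the boundary. Hence $d_0\ge w(M)>0$.

Fix $b>0$. For $\varepsilon>0$, let $z_\varepsilon$ minimize the proper function
$$f_++f_-+b(f_+-f_-)^2+\varepsilon\psi$$
on $\Omega$. Without its last term this function has infimum $d_0$, as one sees at points with $f_+=f_-$ on almost shortest paths. Therefore $f_\pm(z_\varepsilon)\to d_0/2$ as $\varepsilon\to0$. For small $\varepsilon$, the point $z_\varepsilon$ is interior, and the shortest paths from it to $M_\pm$ meet the boundary only at their endpoints.

Since $H^2>\lambda$, inequality (3) gives
$$\bar\Delta f_+\le-nH-n(H^2-\lambda)f_+,\qquad\bar\Delta f_-\le nH$$
at $z_\varepsilon$, in the sense of upper support functions. To obtain these functions, bend the boundary slightly outward at the foot point and take arclength along the normal geodesics of the bent hypersurface. They are smooth near $z_\varepsilon$, have unit gradient, and satisfy the inequalities up to an arbitrarily small error.

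The minimized expression is increasing in $f_+$ and in $f_-$ near $z_\varepsilon$. We may therefore substitute the support functions and still have a local minimum. Taking the Laplacian and letting the errors and $\varepsilon$ tend to zero gives
$$0\le-\tfrac12n(H^2-\lambda)d_0+8b.$$
This is false for small $b$, which proves the claim.

The union of the components meeting $M_+$ thus embeds in $N$ as a closed domain with boundary $M$ and inward normal $\nu$. Theorem B applies with $\tau_*=\infty$ and gives $w(M)=\operatorname{foc}(M)$. ∎

*Proof of Corollary D.* In part 1, the upper bound on the principal curvatures and the constancy of $H$ bound $|A|$. Apply Theorem A and (4), with $\kappa=K=\lambda=\mathfrak h=0$ and $\tau=1/k$.

In part 2, compactness gives $\mathfrak h=0$ and allows a choice of $\lambda<H^2$. So $M$ is proper, hence compact.

In part 3, Theorem C shows that $M$ is proper. Its proof gives $d\ge\eta$, so (14) yields $\int_Me^{-2\beta r}<\infty$. Finite index implies that
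$$nH^2\int f^2\le\int|A|^2f^2\le\int|\nabla f|^2$$
for all $f\in W^{1,2}(M)$ vanishing near a certain compact set. Let $\zeta$ be a smooth function that vanishes near that set and equals $1$ outside a larger compact set. For large $R$, take $f=\zeta\min\{1,e^{-\beta(r-R)}\}$. Then
$$(nH^2-\beta^2)\int f^2\le\int|\nabla\zeta|^2.$$
Letting $R\to\infty$ shows that $M$ has finite area. By the monotonicity formula, each unit ball centered on $M$ contains a definite amount of area. So $M$ is bounded, hence compact. By Alexandrov's theorem it is a round sphere. ∎

## 7. Sharpness

**The constant $\tau_*$ is optimal.** Let $0<H<\sqrt\lambda$. In the hyperbolic space of curvature $-\lambda$, let $W$ be the closed $\tau_*$-neighborhood of a totally geodesic hyperplane. Its boundary has mean curvature $\sqrt\lambda\tanh(\sqrt\lambda\,\tau_*)=H$. It has no focal points, and its width is exactly $\tau_*$.

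**Condition (1) is optimal when $\mathfrak h=0$.** Let $\lambda\ge H^2$. If $H>0$, take a cusped finite-volume manifold of constant curvature $-H^2$. It satisfies $\mathrm{Ric}\ge-n\lambda$. A convergent sequence of distinct horospherical cross-sections of a cusp is a complete nonproper $H$-hypersurface of bounded curvature. If $H=0$, use a dense totally geodesic hypersurface in a flat torus.

**The entropy term cannot be dropped.** We perturb stable tubes in hyperbolic space. Such tubes are used in [Wa] for the corresponding question about finite index.

**Proposition 3.** *Let $n=2p\ge4$. There is $H_n>\max\{1,\sqrt{n/32}\}$ such that, for each $H\in(1,H_n)$, the space $\mathbb H^{n+1}$ contains a complete, disconnected, nonproper $H$-hypersurface of bounded curvature.*

*Proof.* Consider the tube of radius $\rho$ about a totally geodesic $\mathbb H^p$, and put $y=\coth\rho$. Its principal curvatures are $y$ and $1/y$, each with multiplicity $p$. So $H=\frac12(y+1/y)$. On functions of the $\mathbb H^p$ factor, its Jacobi operator is
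$$\cosh^{-2}\!\rho\;(\Delta_{\mathbb H^p}+b),\qquad b=p(y^2-1).$$
Assume $1<y<(p+1)/(2\sqrt p)$, which is equivalent to $0<b<(p-1)^2/4$. The corresponding values of $H$ fill an interval $(1,H_n)$ with $H_n>\sqrt p/4=\sqrt{n/32}$.

Let $s$ be the distance from a point of $\mathbb H^p$. For $0<\alpha<(p-1)/2$, the positive radial solution $\phi_\alpha$ of $\Delta\phi=-\alpha(p-1-\alpha)\phi$ is comparable to $e^{-\alpha s}$. Choose $\alpha$ with $\alpha(p-1-\alpha)=b$, and then choose $\alpha'$ with
$$\alpha<\alpha'<\min\{2\alpha,(p-1)/2\}.$$
Then $(\Delta+b)\phi_{\alpha'}$ is a negative multiple of $\phi_{\alpha'}$. Solve Dirichlet problems on an exhaustion by balls, using $\phi_{\alpha'}$ as a barrier. With Schauder estimates, this gives a bounded right inverse of
$$\Delta+b:\ e^{-\alpha's}C^{2,1/2}\to e^{-\alpha's}C^{0,1/2},$$
where the weight is smoothed at $s=0$.

The normal graph over the tube of a small function $u$ on $\mathbb H^p$ has mean curvature $H$ exactly when $(\Delta+b)u=Q(u)$. Here $Q$ is smooth in $(u,\nabla u,\nabla^2u)$, is invariant under isometries, and vanishes to second order at zero. Since $\alpha'<2\alpha$, the contraction principle gives solutions $u_t=t\phi_\alpha+v_t$ for small $|t|$, with $v_0=0$ and
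$$\|v_t-v_{t'}\|_{e^{-\alpha's}C^{2,1/2}}\le C(|t|+|t'|)\,|t-t'|.$$
Since $\alpha'>\alpha$, the function $u_t$ is strictly increasing in $t$ for small $|t|$. The graphs of $u_{1/i}$, for large $i$, are therefore disjoint. They are complete, have uniformly bounded curvature, and accumulate on the tube. Their union is the required hypersurface. ∎

Thus the threshold $H>(n+1)\kappa$ cannot be replaced by $H>C\kappa$ with $C$ independent of the dimension.
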